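\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\sD}{\mathsf D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assS}{Assumption ($\Sigma$)}
\newtheorem*{assD}{Assumption (D$_{q,\si}$)}
\numberwithin{equation}{section}
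\allowdisplaybreaks

\title[Sharp conditions for closed operator sums]{Sharp conditions for closed operator sums in generalized Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haak and Kunstmann showed that the sum of two resolvent commuting $\cR_q$-sectorial operators $A$ and $B$ is closed in the generalized Triebel-Lizorkin spaces of $A$. We prove a sum theorem that contains theirs and holds in every Banach lattice, for all $1\le q\le\infty$ and all positive orders of smoothness, with no condition on $A$ beyond sectoriality. For $B$ we need only a dyadic resolvent estimate, and this estimate is necessary for a theorem covering all $A$. On $L^p$, $1<p<\infty$, $p\ne q$, the angle condition cannot be relaxed, even for operators of sectoriality angle zero. For $q=2$ our construction gives operators on $L^p$ of sectoriality angle zero whose $R$-sectoriality angle and $H^\infty$-angle take any prescribed value in $[0,\pi)$. This answers a question on $L^p$ that had been settled only on subspaces.
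\end{abstract}

\maketitle

\section{Introduction and main idea of the approach}

Let $A$ and $B$ be sectorial operators in a Banach space $X$ with commuting resolvents and angles $\om_A+\om_B<\pi$. Their sum, defined on $D(A)\cap D(B)$, need not be closed. A sum theorem gives conditions for closedness, usually together with the estimate
\begin{equation}\label{eq:coercive}
 \|Ax\|+\|Bx\|\le C\|(A+B)x\|,\qquad x\in D(A)\cap D(B).
\end{equation}
For $B=\frac d{dt}$ this is maximal regularity for the equation $u'+Au=f$.

Da~Prato and Grisvard \cite{DG} need no further assumption, provided $X$ is replaced by a real interpolation space between $X$ and $D(A)$. Dore and Venni \cite{DV} and Kalton and Weis \cite{KW} stay in $X$. They use bounded imaginary powers, or an $H^\infty$-calculus and $R$-sectoriality, and the angles attached to these properties. For recent work on the real method see \cite{KMS}, and for the role of the geometry of $X$ see \cite{LNVW}.

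Haak and Kunstmann \cite[Theorem~6.1]{HK} added a sum theorem in the generalized Triebel-Lizorkin spaces $X_{\theta,\ell^q}(A)$ of \cite{KU}, which are $\ell^q$-interpolation spaces by \cite{Ku}. They assume that $X$ is a reflexive Banach function space, $q<\infty$, $0<\theta<1$, $0\in\rho(A)$, and that both operators have dense domain and range and are $\cR_q$-sectorial with
\begin{equation}\label{eq:angles}
 \om_A^{\ell^q}+\om_B^{\ell^q}<\pi .
\end{equation}
Our aim is to find out which of these hypotheses are needed.

The idea is simplest for $0<\theta<1$. Let $\Ga$ be the boundary of a sector of half opening $\si\in(\om_A,\pi-\om_B)$. The expression
\[
 \sup_{\la\in\Ga}|\la|^\theta\|AR(\la,A)x\|
\]
is a classical seminorm for $(X,D(A))_{\theta,\infty}$. Changing $\si$ costs a constant that involves resolvent bounds for $A$. If we never leave $\Ga$, however, the Da~Prato-Grisvard argument gives \eqref{eq:coercive} in this seminorm with a constant that does not depend on $A$ at all. Hence, for a Banach lattice $X$, we may apply it to the diagonal operators $(2^{-j}A)_{|j|\le n}$ and $(2^{-j}B)_{|j|\le n}$ in $X(\ell^q_{2n+1})$ and let $n\to\infty$. We obtain \eqref{eq:coercive} for the Triebel-Lizorkin seminorm
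\begin{equation}\label{eq:intro-norm}
 \sup_{\la\in\Ga}\Big\|\Big(\sum_{j\in\Z}\big||2^j\la|^\theta AR(2^j\la,A)x\big|^q\Big)^{1/q}\Big\|_X .
\end{equation}
Only the second diagonal operator has to be controlled, and no duality is used.

We carry this out in Sections~\ref{sec:prelim}--\ref{sec:TL}. The resulting Theorem~\ref{thm:main} holds in all Banach lattices and for $1\le q\le\infty$. It gives the estimate for all $\theta\in\R$ and closedness for all $\theta>0$. Invertibility, density assumptions and $\cR_q$-sectoriality of $A$ are dropped, and $\cR_q$-sectoriality of $B$ is replaced by a weaker dyadic condition. In general our spaces depend on $\si$. In the situation of \cite{HK} they coincide with $X_{\theta,\ell^q}(A)$, see Appendix~\ref{app}. Square function spaces that depend on the angle of the test function appear, for Euclidean structures, in \cite[Section~5.4]{KLW}. For the use of general sequence norms in interpolation see \cite{LL}.

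In Section~\ref{sec:nec} we prove that the dyadic condition is necessary. It is already forced by the estimate for a single operator $A$, a fractional time derivative.

One would most like to have the exact analogue of the Da~Prato-Grisvard theorem, namely closedness in $X_{\theta,\ell^q}(A)$ itself under the condition $\om_A+\om_B<\pi$. In Section~\ref{sec:angles} we show that on $L^p$, $1<p<\infty$, this holds only for $q=p$. For every other $q$ and every pair of angles violating \eqref{eq:angles} there is a counterexample with $\om_A=\om_B=0$.

For $q=2$ these examples show that the angle conditions of Dore-Venni and Kalton-Weis cannot be stated in terms of sectoriality angles on $L^p$. They also give a negative answer to the question whether the sectoriality angle of an $R$-sectorial operator on $L^p$ equals its $R$-sectoriality angle, see \cite[Problem~1]{F}. (We do not treat the variants of that problem for positive or contractive semigroups.) Operators whose $H^\infty$-angle exceeds the sectoriality angle were known on a uniformly convex space \cite{Kal} and on closed subspaces of $L^p$ \cite[Chapter~6]{KLW}, but to our knowledge not on $L^p$ itself.

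\section{Preliminaries}\label{sec:prelim}

All spaces are complex. Let $\Sigma_\nu=\{z\neq0:|\arg z|<\nu\}$, and let $\Ga_\nu=\partial\Sigma_\nu\setminus\{0\}$ be oriented with $\Sigma_\nu$ on its left. A closed operator $A$ is \emph{sectorial} if, for some $\nu\in(0,\pi)$, the operators $\la R(\la,A)$, $\la\ne0$, $|\arg\la|\ge\nu$, exist and are uniformly bounded. The infimum of these $\nu$ is $\om_A$. We do not require dense domain, dense range or injectivity. For the functional calculus we refer to \cite{Ha}.

\begin{assS}
$A$ and $B$ are sectorial in $X$, their resolvents commute, and $\om_A<\si<\pi-\om_B$. We write $\Ga=\Ga_\si$ and $F(z)=z(z+B)^{-1}$.
\end{assS}

Statements about $A$ alone only require $\om_A<\si<\pi$. To treat all orders of smoothness at once, we damp the resolvent. For $\la,z\in\Sigma_\pi$ put
\[
 \gamma(\la,z)=e^{-(\log\la-\log z)^2},\qquad \ka(\la,z)=\frac z{\la-z}\,\gamma(\la,z).
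\]
Both functions are invariant under $(\la,z)\mapsto(t\la,tz)$, $t>0$. Since $|\gamma(\la,z)|\le e^{4\pi^2}e^{-(\ln|\la/z|)^2}$, there is for each $\theta\in\R$ a constant $c_\theta$, depending only on $\theta$, with
\begin{equation}\label{eq:ctheta}
 \frac1{2\pi}\int_\Ga|\gamma(\mu,\la)|\,\Big|\frac\mu\la\Big|^\theta\,\frac{|d\la|}{|\la|}\le c_\theta,\qquad\mu\in\Ga .
\end{equation}
For $\la\in\Ga$ and $\nu<\si$ we have $\ka(\la,\cdot)\in H_0^\infty(\Sigma_\nu)$, and the operators $\ka(\la,A)$ are bounded uniformly in $\la\in\Ga$. We set
\[
 |x|_\theta=|x|_{\theta,A}=\sup_{\la\in\Ga}|\la|^\theta\|\ka(\la,A)x\|\in[0,\infty],\qquad x\in X,\ \theta\in\R .
\]

\begin{lemma}\label{lem:repr}
Let $\si<\si'<\pi$ and let $\Psi:\Sigma_{\si'}\to\mathcal L(X)$ be holomorphic with $\|\Psi(z)\|\lesssim\min\{|z|^\eta,|z|^{-\eta}\}$ for some $\eta>0$. Put $\Psi(A)=\frac1{2\pi i}\int_{\Ga_\nu}\Psi(z)R(z,A)\,dz$, where $\om_A<\nu<\si$. Then
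\[
 \Psi(A)=\frac1{2\pi i}\int_\Ga\Psi(\la)\ka(\la,A)\,\frac{d\la}\la=\frac1{2\pi i}\int_\Ga\Psi(\la)AR(\la,A)\,\frac{d\la}\la .
\]
\end{lemma}

\begin{proof}
The residue theorem gives $\Psi(z)=\frac1{2\pi i}\int_\Ga\Psi(\la)\ka(\la,z)\frac{d\la}\la$ for $z\in\Ga_\nu$. We insert this into the definition and use Fubini's theorem, which applies because $\int_{\Ga_\nu}|\ka(\la,z)|\frac{|dz|}{|z|}$ is bounded on $\Ga$. The second formula follows from $AR(\la,A)=\la R(\la,A)-I$ and Cauchy's theorem.
\end{proof}

For $0<\theta<1$ the damping makes no difference.

\begin{lemma}\label{lem:res}
Let $0<\theta<1$ and $|x|'_\theta=\sup_{\la\in\Ga}|\la|^\theta\|AR(\la,A)x\|$. Then $|x|_\theta\simeq|x|'_\theta$ for $x\in X$, with constants depending only on $\theta$ and $\si$.
\end{lemma}

\begin{proof}
Suppose that $m=\min\{|x|_\theta,|x|_\theta'\}$ is finite. Fix $\mu\in\Ga$ and let $y=AR(\mu,A)x-\ka(\mu,A)x$. Then $n(n+A)^{-1}y=\Psi_n(A)x$, where
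\[
 \Psi_n(z)=\frac n{n+z}\,\frac z{\mu-z}\,\big(1-\gamma(\mu,z)\big).
\]
This function is holomorphic in $\Sigma_\pi$ and satisfies $|\Psi_n(\la)|\le C_\si\min\{1,|\la/\mu|\}$ on $\Ga$. By the appropriate formula of Lemma~\ref{lem:repr} and dominated convergence, $n(n+A)^{-1}y$ converges as $n\to\infty$ to a vector of norm at most $C_{\theta,\si}|\mu|^{-\theta}m$. Applying the injective operator $(1+A)^{-1}$ shows that the limit is $y$. Hence both seminorms are at most $(1+C_{\theta,\si})m$.
\end{proof}

The next lemma is the existence part of the Da~Prato-Grisvard theorem. We include the classical argument because our operators need not be densely defined.

\begin{lemma}\label{lem:DG}
Assume $(\Sigma)$, let $\theta>0$, and let $\eps\ge0$ be such that $\eps+A$ is invertible. If $|y|_\theta<\infty$, there is a unique $x\in D(A)\cap D(B)$ with $(\eps+A+B)x=y$, and
\[
 \|x\|+\|Ax\|+\|Bx\|\lesssim\|y\|+|y|_\theta .
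\]
\end{lemma}

\begin{proof}
Let $A_1=\eps+A$, let $\Ga'$ be the boundary of $\Sigma_\si\cap\{|z|>r\}$ for a small $r>0$, and put $g(\la)=\la^{-1}A_1R(\la,A_1)y$. For $0<\eta<\min\{\theta,1\}$ we have $|y|_\eta\lesssim\|y\|+|y|_\theta$. Moreover $A_1R(\la,A_1)-AR(\la,A)=\eps\la R(\la,A_1)R(\la,A)=O(|\la|^{-1})$. So Lemma~\ref{lem:res} gives
\[
 \|g(\la)\|\lesssim|\la|^{-1-\eta}(\|y\|+|y|_\theta),\qquad\la\in\Ga'.
\]
Applying $A_1^{-1}$ we see that $\frac1{2\pi i}\int_{\Ga'}g\,d\la=y$. Define
\[
 x=\frac1{2\pi i}\int_{\Ga'}(\la+B)^{-1}R(\la,A_1)y\,d\la=\frac1{2\pi i}\int_{\Ga'}(\la+B)^{-1}g(\la)\,d\la .
\]
The two integrals agree by Cauchy's theorem. Since $A_1$ and $B$ are closed, $x\in D(A)\cap D(B)$ with
\[
 A_1x=\frac1{2\pi i}\int_{\Ga'}Fg\,d\la,\qquad Bx=\frac1{2\pi i}\int_{\Ga'}(I-F)g\,d\la .
\]
This proves existence and the estimate. If $(A_1+B)x=0$, then $R(\la,A_1)x=(\la+B)^{-1}x$. Dividing by $\la$ and integrating over $\Ga'$ gives $A_1^{-1}x=0$, so $x=0$.
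\end{proof}

\section{The key lemma}\label{sec:key}

What matters in the following estimate is that the constant involves neither $A$ nor $X$.

\begin{lemma}\label{lem:key}
Assume $(\Sigma)$ and let $M=\sup_{\la\in\Ga}\|F(\la)\|$. For all $\theta\in\R$ and $x\in D(A)\cap D(B)$,
\[
 |Ax|_\theta\le\big(M+c_\theta M(1+M)\big)\,|(A+B)x|_\theta .
\]
\end{lemma}

\begin{proof}
Let $y=(A+B)x$, $\mu\in\Ga$ and $\om_A<\nu<\si$. For $z\in\Ga_\nu$ we write $y=(z+B)x-(z-A)x$ and obtain
\[
 F(z)R(z,A)y=R(z,A)Ax+(I-F(z))x .
\]
We multiply by $\ka(\mu,z)$ and integrate over $\Ga_\nu$. By Cauchy's theorem the last term does not contribute, so
\[
 \ka(\mu,A)Ax=\frac1{2\pi i}\int_{\Ga_\nu}\ka(\mu,z)F(z)R(z,A)y\,dz .
\]
The resolvent equation $F(z)-F(\mu)=(z-\mu)B(\mu+B)^{-1}(z+B)^{-1}$ gives
\[
 \ka(\mu,z)F(z)=\ka(\mu,z)F(\mu)-(I-F(\mu))\,\gamma(\mu,z)F(z).
\]
The function $\gamma(\mu,\cdot)F$ is holomorphic across $\Ga$, and Lemma~\ref{lem:repr} applies to it. Therefore
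\[
 \ka(\mu,A)Ax=F(\mu)\ka(\mu,A)y-\frac{I-F(\mu)}{2\pi i}\int_\Ga\gamma(\mu,\la)F(\la)\ka(\la,A)y\,\frac{d\la}\la .
\]
It remains to multiply by $|\mu|^\theta$ and to use \eqref{eq:ctheta}.
\end{proof}

We also need a bound for $x$ itself.

\begin{lemma}\label{lem:lower}
For $x\in D(A)$, $\theta\in\R$ and $\mu\in\Ga$ we have $|\mu|^{\theta+1}\|\ka(\mu,A)x\|\le(1+c_\theta)|Ax|_\theta$.
\end{lemma}

\begin{proof}
From $(\mu-z)\ka(\mu,z)=z\gamma(\mu,z)$ we get $\mu\ka(\mu,A)x=\ka(\mu,A)Ax+\gamma(\mu,A)Ax$. Apply Lemma~\ref{lem:repr} and \eqref{eq:ctheta} to the last term.
\end{proof}

\section{Closed operator sums in generalized Triebel-Lizorkin spaces}\label{sec:TL}

From now on $X$ is a Banach lattice and $1\le q\le\infty$. For a finite family in $X$ we write
\[
 \|(x_j)_j\|_{X(\ell^q)}=\Big\|\Big(\sum_j|x_j|^q\Big)^{1/q}\Big\|_X ,
\]
with $\sup_j|x_j|$ if $q=\infty$. For an infinite family we take the supremum over all finite subfamilies. We have
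\begin{equation}\label{eq:triv}
 \sup_j\|x_j\|\le\|(x_j)_j\|_{X(\ell^q)}\le\sum_j\|x_j\| .
\end{equation}
A set $\mathcal T\subseteq\mathcal L(X)$ is \emph{$\ell^q$-bounded} if $\|(T_jx_j)_j\|_{X(\ell^q)}\le C\|(x_j)_j\|_{X(\ell^q)}$ for all finite families $T_j\in\mathcal T$, $x_j\in X$. Replacing boundedness by $\ell^q$-boundedness in the definition of sectoriality gives \emph{$\cR_q$-sectoriality} and the angle $\om_A^{\ell^q}$.

\begin{definition}
For $\om_A<\si<\pi$, $\theta\in\R$ and $x\in X$ let
\[
 [x]_\theta=\sup_{\la\in\Ga_\si}\big\|\big(|2^j\la|^\theta\ka(2^j\la,A)x\big)_{j\in\Z}\big\|_{X(\ell^q)} .
\]
For $\theta>0$ we put $X^\si_{\theta,\ell^q}(A)=\{x\in X:[x]_\theta<\infty\}$, with norm $\|x\|+[x]_\theta$.
\end{definition}

This is a Banach space, because $[\cdot]_\theta$ is a supremum of continuous seminorms on $X$. Let $X_n=X^{2n+1}$ carry the norm of $X(\ell^q)$, and let $\mathbf A_n=\operatorname{diag}(2^{-j}A)_{|j|\le n}$. This operator is sectorial in $X_n$ of angle $\om_A$, with bounds that may grow with $n$. Since $\ka(\la,2^{-j}A)=\ka(2^j\la,A)$, we have
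\begin{equation}\label{eq:ampl}
 [x]_\theta=\sup_n\big|(2^{j\theta}x)_{|j|\le n}\big|_{\theta,\mathbf A_n}.
\end{equation}
In particular, Lemma~\ref{lem:res} shows that $[x]_\theta$ is equivalent to \eqref{eq:intro-norm} if $0<\theta<1$.

Our hypothesis on $B$ is the following, where $0<\si<\pi-\om_B$.

\begin{assD}
There is $M>0$ such that, for all $\la\in\Ga_\si$ and all finitely supported $(x_j)_{j\in\Z}$ in $X$,
\[
 \big\|\big(2^j\la(2^j\la+B)^{-1}x_j\big)_j\big\|_{X(\ell^q)}\le M\|(x_j)_j\|_{X(\ell^q)} .
\]
\end{assD}

\begin{theorem}\label{thm:main}
Let $X$ be a Banach lattice and $1\le q\le\infty$. Assume $(\Sigma)$ and $(\mathrm D_{q,\si})$.
\begin{enumerate}
\item[(a)] For every $\theta\in\R$ there is $C$, depending only on $\theta$ and $M$, such that
\begin{equation}\label{eq:main}
 [Ax]_\theta+[Bx]_\theta\le C\,[(A+B)x]_\theta,\qquad x\in D(A)\cap D(B).
\end{equation}
\item[(b)] Let $\theta>0$, and let $A_\theta$, $B_\theta$ be the parts of $A$, $B$ in $Y=X^\si_{\theta,\ell^q}(A)$. Then $A_\theta+B_\theta$ is closed on $D(A_\theta)\cap D(B_\theta)$. For every $\eps>0$, and for $\eps=0$ if $0\in\rho(A)$, the operator $\eps+A_\theta+B_\theta$ is invertible and $A_\theta(\eps+A_\theta+B_\theta)^{-1}$ is bounded on $Y$.
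\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\mathbf B_n=\operatorname{diag}(2^{-j}B)_{|j|\le n}$. The pair $\mathbf A_n,\mathbf B_n$ satisfies $(\Sigma)$ in $X_n$, and $(\mathrm D_{q,\si})$ says that $\|\la(\la+\mathbf B_n)^{-1}\|\le M$ on $\Ga$. For $\mathbf u=(2^{j(\theta+1)}x)_{|j|\le n}$ we have $\mathbf A_n\mathbf u=(2^{j\theta}Ax)_j$ and $\mathbf B_n\mathbf u=(2^{j\theta}Bx)_j$. Lemma~\ref{lem:key} and \eqref{eq:ampl} give the bound for $[Ax]_\theta$. The bound for $[Bx]_\theta$ follows by the triangle inequality.

(b) First we check that $\eps+B$ satisfies $(\mathrm D_{q,\si})$ for $\eps>0$. On $\Ga$ we have
\[
 \big\|\la(\la+\eps+B)^{-1}-\mathbf 1_{\{|\la|\ge1\}}F(\la)\big\|\le C_\eps\min\{|\la|,|\la|^{-1}\}.
\]
The right hand side is summable along $(2^j\la)_j$, uniformly in $\la$, so the claim follows from \eqref{eq:triv}.

Let $\eps$ be as in the statement and $y\in Y$. Since $|y|_\theta\le[y]_\theta$, Lemma~\ref{lem:DG} gives a unique $x\in D(A)\cap D(B)$ with $(\eps+A+B)x=y$, and $\|x\|+\|Ax\|\lesssim\|y\|_Y$. Part (a), applied to $A$ and $\eps+B$, gives $[Ax]_\theta\lesssim[y]_\theta$. By Lemma~\ref{lem:lower},
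\[
 |\mu|^\theta\|\ka(\mu,A)x\|\lesssim\min\big\{|\mu|^\theta\|x\|,\ |\mu|^{-1}[Ax]_\theta\big\},\qquad\mu\in\Ga,
\]
and \eqref{eq:triv} yields $[x]_\theta\lesssim\|y\|_Y$. Thus $x$, $Ax$ and $Bx=y-\eps x-Ax$ belong to $Y$, with norms $\lesssim\|y\|_Y$. Hence $\eps+A_\theta+B_\theta$ has a bounded inverse defined on all of $Y$. In particular it is closed.
\end{proof}

\begin{remark}\label{rem:HK}
If $B$ is $\cR_q$-sectorial, then $(\mathrm D_{q,\si})$ holds for $\si<\pi-\om_B^{\ell^q}$. In the setting of \cite{HK} we have $X^\si_{\theta,\ell^q}(A)=X_{\theta,\ell^q}(A)$ for $\si>\om_A^{\ell^q}$, by Proposition~\ref{prop:KU}. So Theorem~\ref{thm:main} contains \cite[Theorem~6.1]{HK}. It extends that result, in the same spaces, to non-reflexive $X$, non-invertible $A$, $q=\infty$ and all $\theta>0$.
\end{remark}

\begin{remark}
In general $(\mathrm D_{q,\si})$ is strictly weaker than $\cR_q$-sectoriality. If $B$ is sectorial, bounded and invertible, then $\|F(\la)-\mathbf 1_{\{|\la|\ge1\}}I\|\lesssim\min\{|\la|,|\la|^{-1}\}$ on $\Ga$, so $(\mathrm D_{q,\si})$ holds by \eqref{eq:triv}. Take $B=(I-\eta H)(I+\eta H)^{-1}$, where $H$ is the Hilbert transform on $L^2(\R)$ and $\eta>0$ is small. Then $(1+B)^{-1}=\frac12(I+\eta H)$ is neither $\ell^1$- nor $\ell^\infty$-bounded.
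\end{remark}

As an application, every bounded analytic semigroup on $L^p$ has maximal regularity in these spaces. In $L^p$ itself this is false for $p\neq2$ by \cite{KL}. The related result \cite[Proposition~6.3]{HK} assumes an $\cR_q$-sectorial generator.

\begin{prop}
Let $1<p<\infty$, $1\le q\le\infty$, $\theta>0$, and let $A_0$ be sectorial in $L^p(\Omega)$ with $\om_{A_0}<\si<\pi/2$. Let $A$ be its pointwise extension to $X=L^p(\R_+;L^p(\Omega))$ and $Y=X^\si_{\theta,\ell^q}(A)$. Let $\eps>0$, or $\eps=0$ and $0\in\rho(A_0)$. Then, for $f\in Y$, the solution of
\[
 u'+(\eps+A_0)u=f,\qquad u(0)=0,
\]
satisfies $\|u\|_Y+\|u'\|_Y+\|Au\|_Y\lesssim\|f\|_Y$.
\end{prop}

\begin{proof}
Let $B=\frac d{dt}$ with zero initial value. For $\la\in\Ga_\si$, the operator $\la(\la+B)^{-1}$ is convolution in $t$ with $\la e^{-\la t}\mathbf 1_{\R_+}$. These operators and their adjoints are pointwise dominated by a fixed multiple of the Hardy-Littlewood maximal operator in $t$. So they form an $\ell^\infty$-bounded set. By duality the set is $\ell^1$-bounded, and by interpolation it is $\ell^q$-bounded. Now apply Theorem~\ref{thm:main}.
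\end{proof}

\section{Necessity of the dyadic condition}\label{sec:nec}

Let $B$ be sectorial in a Banach lattice $E$, let $1\le r<\infty$, and let $\mathcal B$ be the pointwise extension of $B$ to $X=L^r(\R;E)$. For $0<\al<\pi$, the operator $(\frac d{dt})^{2\al/\pi}$ is sectorial in $X$ of angle at most $\al$, and its resolvents commute with those of $\mathcal B$.

\begin{theorem}\label{thm:nec}
For $0<\al<\pi-\om_B$ and $1\le q\le\infty$ the following are equivalent.
\begin{enumerate}
\item[(i)] $B$ satisfies $(\mathrm D_{q,\al})$ in $E$.
\item[(ii)] There is $\si\in(\al,\pi-\om_B)$ such that the conclusions of Theorem~\ref{thm:main} hold for $A$ and $\mathcal B$ whenever $A$ is sectorial in $X$, resolvent commuting with $\mathcal B$, and $\om_A\le\al$.
\item[(iii)] Estimate \eqref{eq:main} holds for $A=(\frac d{dt})^{2\al/\pi}$ and $\mathcal B$, for some $\si\in(\al,\pi)$ and some $\theta\in\R$.
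\end{enumerate}
\end{theorem}

For $\al=\pi/2$ this characterizes the maximal regularity estimate for $u'+Bu=f$ in lattice-valued Triebel-Lizorkin seminorms. It is an analogue, for every $q$ and every lattice, of the theorem of Weis \cite{W}. We test with modulated bump functions, as is customary for necessity results on multipliers, cf.\ \cite{CP}.

\begin{proof}
(i)$\Rightarrow$(ii). We have $\|\la(\la+\mathbf B_n)^{-1}\|\le M$ on $\Ga_\al$ for all $n$. A Neumann series gives the bound $2M$ on $\Ga_\si$ if $0<\si-\al\le1/(2M)$. Since $X(\ell^q_m)=L^r(\R;E(\ell^q_m))$, the operator $\mathcal B$ satisfies $(\mathrm D_{q,\si})$, and Theorem~\ref{thm:main} applies. The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). The symbol $a(\xi)=(i\xi)^{2\al/\pi}$ of $A$ maps $\R\setminus\{0\}$ bijectively onto $\Ga_\al$. Fix $\la_0\in\Ga_\al$ and $x_k\in E$, $|k|\le K$, and write $a_k=2^k\la_0=a(\xi_k)$. Choose $\chi$ with $\hat\chi\in C_c^\infty(\R)$ and $\|\chi\|_r=1$, and put
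\[
 \chi_n(t)=n^{-1/r}\chi(t/n),\qquad h_{k,n}(t)=e^{i\xi_kt}\chi_n(t).
\]
Let $n$ be so large that $\hat h_{k,n}$ is supported away from $0$. For $m\in\{0,1\}$, $\la\in\Ga_\si$ and $e\in E$, the operator $\ka(\la,A)A^m$ acts on $h_{k,n}e$ by the Fourier multiplier $b(\xi)=\ka(\la,a(\xi))a(\xi)^m$. Hence
\begin{align*}
 \big\|\ka(\la,A)A^m(h_{k,n}e)-b(\xi_k)h_{k,n}e\big\|_X
 &=\big\|\mathcal F^{-1}\big[(b(\xi_k+\tfrac\cdot n)-b(\xi_k))\hat\chi\big]\big\|_r\|e\|\\
 &\le\frac Cn\,|\la|^{-\theta}\min\{|\la|,|\la|^{-1}\}\|e\|,
\end{align*}
with $C$ independent of $n$ and $\la$. Here we estimated the $L^r$-norm by the $C^2$-norm of the function in square brackets, and used that the derivatives of $b$ near $\xi_k$ decay faster than any power as $|\la|\to0,\infty$.

For $\mathbf y=(y_k)_{|k|\le K}$ in $E$ let $\|\mathbf y\|_*=\|(|a_k|^\theta y_k)_k\|_{E(\ell^q)}$ and
\[
 N_n(\mathbf y)=\sup_{\la\in\Ga_\si}\Big\|\Big(|2^j\la|^\theta\sum_k\ka(2^j\la,a_k)h_{k,n}y_k\Big)_j\Big\|_{X(\ell^q)} .
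\]
Apply \eqref{eq:main} to $u_n=\sum_kh_{k,n}(a_k+B)^{-1}x_k$. By the last estimate and \eqref{eq:triv} we get
\begin{equation}\label{eq:Nn}
 N_n\big((F(a_k)x_k)_k\big)\le C\,N_n\big((x_k)_k\big)+O(1/n),
\end{equation}
where $C$ is now the constant in \eqref{eq:main}.

We compare $N_n$ with $\|\cdot\|_*$. Since $|h_{k,n}|=|\chi_n|$, the triangle inequality over $l=j-k$ gives
\[
 N_n(\mathbf y)\le W\|\mathbf y\|_*,\qquad W=\sup_{\la\in\Ga_\si}\sum_{l\in\Z}|2^l\la/\la_0|^\theta\,|\ka(2^l\la,\la_0)|,
\]
and $W$ is bounded in terms of $\theta,\al,\si$. For a lower bound take $\la=|\la_0|e^{i\si}$ and multiply the $j$-th coordinate by $e^{-i\xi_jt}$. Jensen's inequality for the probability measure $|\chi_n|^r\,dt$ gives
\[
 N_n(\mathbf y)\ge\Big\|\Big(|a_j|^\theta\sum_k\ka(2^j\la,a_k)\,y_k\int_\R e^{i(\xi_k-\xi_j)t}|\chi_n(t)|^r\,dt\Big)_{|j|\le K}\Big\|_{E(\ell^q)} .
\]
By the Riemann-Lebesgue lemma the right hand side tends to $|\ka(\la,\la_0)|\,\|\mathbf y\|_*$, and $\ka(\la,\la_0)=\ka(e^{i\si},e^{\pm i\al})\neq0$.

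Letting $n\to\infty$ in \eqref{eq:Nn}, we obtain $\|(F(a_k)x_k)_k\|_*\lesssim\|(x_k)_k\|_*$, uniformly in $K$ and $\la_0$. Replacing $x_k$ by $|a_k|^{-\theta}x_k$ gives (i).
\end{proof}

\section{Sharpness of the angle conditions}\label{sec:angles}

In this section $X_{\theta,\ell^q}(A)$ is the space of \cite{KU,HK}, whose definition is recalled in Appendix~\ref{app}.

\begin{theorem}\label{thm:angles}
Let $1<p<\infty$, $1\le q\le\infty$, $q\neq p$, and let $X=\ell^p$ or $X=L^p(0,1)$. There are densely defined invertible operators $T_a$ in $X$, $-\pi<a<\pi$, with commuting resolvents and the following properties.
\begin{enumerate}
\item[(a)] $T_a$ is sectorial of angle $0$ and $\cR_q$-sectorial of angle exactly $|a|$.
\item[(b)] Let $\al,\beta\in[0,\pi)$, $\theta>0$, $A=T_\al$ and $B=T_{-\beta}$. The sum of the parts of $A$ and $B$ in $X_{\theta,\ell^q}(A)$ is closed if and only if $\al+\beta<\pi$.
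\item[(c)] Let $q=2$. Then $T_a$ has a bounded $H^\infty$-calculus. Its $H^\infty$-angle, its $R$-sectoriality angle and the angle of its imaginary powers all equal $|a|$. The sum $T_\al+T_{-\beta}$ is closed in $X$ if and only if $\al+\beta<\pi$.
\end{enumerate}
\end{theorem}

Multipliers with eigenvalues $2^n$ are a standard source of counterexamples, see \cite{F}. Playing Rademacher functions against disjointly supported ones goes back, in this context, to Kalton and Lancien \cite{KL}. We iterate this effect along a long chain of mixed norms. The result is a shift $S$ whose components at the individual frequencies are small, although $S$ has approximate eigenvalues throughout the unit disc.

\begin{proof}
It suffices to treat $\ell^p$. Indeed, $L^p(0,1)$ is lattice isometric to $L^p(0,1;\ell^p)$, where we let the operators act pointwise. Upper estimates carry over by Fubini's theorem, and test vectors become constant functions.

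We write $\ell^p$ as the $\ell^p$-sum of finite-dimensional $L^p$-spaces $Z_K$, $K\ge2$, and define $T_a$ blockwise, with maximal domain. All constants below are independent of $K$. Note that uniform $\ell^q$-bounds on the blocks pass to the $\ell^p$-sum.

\smallskip\noindent\emph{Step 1: The blocks.}
Fix $K$ and let
\[
 N=K+K^K,\qquad J=\{K+1,\dots,N\},\qquad \delta=\delta_K=K^{-|1/p-1/q|}.
\]
For $0\le j\le K$ let $\cP_j$ be the partition of $J$ into consecutive intervals of length $K^{K-j}$ if $p<q$, and of length $K^j$ if $p>q$. For $c\in\C^J$ put $\|c\|_{(j)}=(\sum_{v\in\cP_j}\|c|_v\|_q^p)^{1/p}$. Each interval of the coarser of $\cP_j,\cP_{j+1}$ consists of $K$ intervals of the finer one. H\"older's inequality in $\C^K$ therefore gives
\begin{equation}\label{eq:chain}
 \delta\|c\|_{(j+1)}\le\|c\|_{(j)},\quad\text{with equality for constant }c .
\end{equation}

Let $\Omega=\{-1,1\}^N$ carry the uniform probability, with coordinate functions $r_1,\dots,r_N$. Let $Z_K$ be the $\ell^p$-sum of copies of $L^p(\Omega)$ indexed by the pairs $(j,v)$, $0\le j\le K$, $v\in\cP_j$. Let $\EE_n$ be the conditional expectation with respect to $r_1,\dots,r_n$, acting in each copy. Put $d_0=\EE_0$ and $d_n=\EE_n-\EE_{n-1}$ for $1\le n\le N$.

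For $n\in J$ let $e_{j,n}\in Z_K$ equal $r_n$ in the copy $(j,v)$ with $n\in v$, and $0$ in all other copies. These vectors are orthonormal for the integral pairing. Define
\[
 S_n=\delta\sum_{j=0}^{K-1}\langle\cdot,e_{j,n}\rangle\,e_{j+1,n},\qquad S=\sum_{n\in J}S_n,\qquad\Lambda=\sum_{n=0}^N2^nd_n,\qquad T_a=\Lambda e^{aS},
\]
and let $S_n=0$ for $n\notin J$. Then $Sd_n=d_nS=S_n$, $S^{K+1}=0$ and $\|S_n\|\le\delta$. The operators $T_a$ commute, and $T_a^{-1}=\sum_n2^{-n}e^{-aS_n}d_n$ is bounded uniformly in $K$.

Write $\sD=z\frac d{dz}$. If $f$ is holomorphic near $(0,\infty)$, Taylor expansion of $w\mapsto f(2^ne^w)$ gives
\begin{equation}\label{eq:taylor}
 f(T_a)=\sum_{l=0}^K\frac{a^l}{l!}\sum_{n=0}^N(\sD^lf)(2^n)\,d_nS^l .
\end{equation}
If $f$ is holomorphic in $\Sigma_\nu$ and $0<\tau<\nu$, Cauchy's estimate reads
\begin{equation}\label{eq:cauchy}
 |(\sD^lf)(t)|\le l!\,\tau^{-l}\sup_{|w|\le\tau}|f(te^w)|,\qquad t>0 .
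\end{equation}

\smallskip\noindent\emph{Step 2: Two $\ell^q$-bounded sets.}
The set $\{\EE_n\}$ is $\ell^q$-bounded with a constant depending only on $p$. For $q=\infty$ this is Doob's inequality, the case $q=1$ follows by duality, and the others follow by interpolation. Hence $\{d_n\}$ is $\ell^q$-bounded as well.

We claim that $\{S_n\}$ has $\ell^q$-bound at most $1$. Take finitely many $f_i\in Z_K$ and $n_i\in J$. Let $c^j\in\C^J$ have the entries $c^j_n=\|(\langle f_i,e_{j,n}\rangle)_{i:\,n_i=n}\|_q$. Since $|r_n|=1$, \eqref{eq:chain} gives
\[
 \|(S_{n_i}f_i)_i\|^p_{Z_K(\ell^q)}=\sum_{j<K}\delta^p\|c^j\|_{(j+1)}^p\le\sum_{j<K}\sum_{v\in\cP_j}\|c^j|_v\|_q^p .
\]
Let $f_i^{j,v}$ be the component of $f_i$ in the copy $(j,v)$. By Minkowski's and H\"older's inequalities,
\[
 \|c^j|_v\|_q\le\Big\|\Big(\int_\Omega|f_i^{j,v}|\Big)_i\Big\|_q\le\|(f_i^{j,v})_i\|_{L^p(\Omega;\ell^q)} .
\]
Summing the $p$-th powers proves the claim. It follows that $S$ is a contraction for each of the norms
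\[
 \tn x_\theta=\|(2^{n\theta}d_nx)_n\|_{Z_K(\ell^q)},\qquad\theta\ge0 .
\]

\smallskip\noindent\emph{Step 3: Upper bounds for the angles.}
Let $0<\tau<\nu<\pi$, $|\arg\la|\ge\nu$ and $f(z)=\la/(\la-z)$. Then $\sD f(z)=\la z/(\la-z)^2$, so
\[
 |\sD f(z)|\le C\min\{|z/\la|,|\la/z|\}\qquad\text{for }|\arg z|\le\tau,
\]
where $C$ depends on $\tau$ and $\nu$. Applying \eqref{eq:cauchy} to $\sD f$, we obtain
\[
 \sum_n|(\sD^lf)(2^n)|\le C\,l!\,\tau^{-l}\quad(l\ge1),\qquad|f(2^N)|+\sum_{n<N}|f(2^n)-f(2^{n+1})|\le C .
\]
We use summation by parts for the term $l=0$ in \eqref{eq:taylor}, and $d_nS^l=S_n^l$ for the others. With $\operatorname{aco}$ denoting the absolutely convex hull, this gives
\[
 \la R(\la,T_a)\in C\operatorname{aco}\{\EE_n\}_n+C\sum_{l=1}^K\Big(\frac{|a|}\tau\Big)^l\operatorname{aco}\{S_n^l\}_n .
\]
Consequently $\|\la R(\la,T_a)\|\le C\sum_{l=0}^K(|a|\delta_K/\tau)^l$. As $\delta_K\to0$, this is bounded in $K$ for every $\tau>0$. Thus $\om_{T_a}=0$.

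The sets $\{S_n^l\}_n$ have $\ell^q$-bound at most $1$. If $\nu>|a|$, we choose $\tau\in(|a|,\nu)$ and sum a geometric series. Thus $\om^{\ell^q}_{T_a}\le|a|$.

\smallskip\noindent\emph{Step 4: Approximate eigenvectors.}
Fix $\theta\ge0$ and let $u_j=\delta^j\sum_{n\in J}2^{-n\theta}e_{j,n}$. Then $Su_j=u_{j+1}$ for $j<K$, and $Su_K=0$. By the equality in \eqref{eq:chain},
\[
 \tn{\textstyle\sum_jb_ju_j}_\theta=\tn{u_0}_\theta\,\|b\|_p,\qquad b\in\C^{K+1}.
\]
For $0<|w|\le1$ the vector $\sum_jw^{-j}u_j$ is mapped to $-wu_0$ by $S-w$. Normalizing it, we get $y_K\in Z_K$ with $\tn{y_K}_\theta=1$ and $\tn{(S-w)y_K}_\theta\le(K+1)^{-1/p}$. If $g$ is entire, so is $(g(z)-g(w))/(z-w)$. Since $S$ is a contraction, it follows that
\begin{equation}\label{eq:approx}
 \tn{g(S)y_K-g(w)y_K}_\theta\to0\qquad(K\to\infty).
\end{equation}

Suppose that $\om^{\ell^q}_{T_a}<|a|$. Then the operators $2^nR(2^ne^{ia},T_a)$ form an $\ell^q$-bounded set. The identity
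\[
 d_ny=2^nR(2^ne^{ia},T_a)\,d_n(e^{ia}-e^{aS})y
\]
gives $\tn y_\theta\lesssim\tn{(e^{ia}-e^{aS})y}_\theta$. This contradicts \eqref{eq:approx} with $w=i$, and (a) is proved.

\smallskip\noindent\emph{Step 5: The Triebel-Lizorkin norm.}
Let $A=T_\al$, $\theta>0$ and $\al<\tau<\si<\pi$. We show that
\begin{equation}\label{eq:norm}
 \|x\|_{X_{\theta,\ell^q}(A)}\simeq\tn x_\theta,\qquad x\in Z_K .
\end{equation}
We have $\|x\|\le\sum_n\|d_nx\|\lesssim\tn x_\theta$. By Proposition~\ref{prop:KU} it therefore suffices to prove $[x]_\theta\simeq\tn x_\theta$.

For $\la\in\Ga_\si$ let $b_m=|2^m\la|^\theta\sup_{|w|\le\tau}|\ka(2^m\la,e^w)|$. Then $\sum_{m\in\Z}b_m$ is bounded uniformly in $\la$. By \eqref{eq:taylor} and \eqref{eq:cauchy},
\[
 |2^j\la|^\theta\,|\ka(2^j\la,A)x|\le\sum_l\Big(\frac\al\tau\Big)^l\sum_nb_{j-n}\,2^{n\theta}|d_nS^lx| .
\]
Young's inequality gives $[x]_\theta\lesssim\sum_l(\al/\tau)^l\tn{S^lx}_\theta\lesssim\tn x_\theta$.

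Conversely, let $g(w)=e^{-(i\si-w)^2}/(e^{i\si-w}-1)$, which equals $\ka(e^{i\si},e^w)$ near $w=0$. Then $d_n\ka(2^ne^{i\si},A)=d_ng(\al S)$. Since $1/g$ is entire and $\{d_n\}$ is $\ell^q$-bounded,
\[
 \tn x_\theta\lesssim\tn{g(\al S)x}_\theta=\big\|\big(d_n2^{n\theta}\ka(2^ne^{i\si},A)x\big)_n\big\|_{Z_K(\ell^q)}\lesssim[x]_\theta .
\]

\smallskip\noindent\emph{Step 6: Proof of \textup{(b)}.}
If $\al+\beta<\pi$, apply Theorem~\ref{thm:main} and Proposition~\ref{prop:KU} with $\si\in(\al,\pi-\beta)$.

Let $\al+\beta\ge\pi$. Take $y_K$ from Step~4 for $w=i\pi/(\al+\beta)$, and put $x_K=A^{-1}y_K=e^{-\al S}\Lambda^{-1}y_K$. Since $d_ny_K=0$ for $n\le K$, we have $\tn{x_K}_\theta\le e^\al2^{-K}$. Moreover,
\[
 \tn{Ax_K}_\theta=1,\qquad\tn{(A+B)x_K}_\theta=\tn{(I+e^{-(\al+\beta)S})y_K}_\theta\to0
\]
by \eqref{eq:approx}, because $1+e^{-(\al+\beta)w}=0$. If the sum were closed, the closed graph theorem would give $\|Ax\|\lesssim\|x\|+\|(A+B)x\|$ in the norm of $X_{\theta,\ell^q}(A)$. By \eqref{eq:norm} this is impossible.

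\smallskip\noindent\emph{Step 7: Proof of \textup{(c)}.}
For $q=2$, the martingale square function inequality (see e.g.\ \cite{HNVW}) gives $\tn x_0\simeq\|x\|$. Let $|a|<\tau<\nu$ and $f\in H^\infty(\Sigma_\nu)$. By \eqref{eq:taylor} and \eqref{eq:cauchy},
\[
 \tn{f(T_a)x}_0\le\sum_l(|a|/\tau)^l\,\|f\|_\infty\,\tn x_0 .
\]
So the $H^\infty$-angle is at most $|a|$.

On $Z_K$ we have $T_a^{is}=\Lambda^{is}e^{iasS}$, and $\Lambda^{is}$ is isometric for $\tn\cdot_0$. Using \eqref{eq:approx} with $w=\pm i$ we get $\|T_a^{is}\|\ge ce^{|as|}$, with $c>0$ independent of $s\in\R$. The angle of the imaginary powers never exceeds the $H^\infty$-angle, so both equal $|a|$. On $L^p$, $R$-boundedness is the same as $\ell^2$-boundedness, so (a) gives the $R$-sectoriality angle.

Finally, the sum is closed for $\al+\beta<\pi$ by the Dore-Venni theorem \cite{DV}. For $\al+\beta\ge\pi$ it is not closed, by the argument of Step~6 with $\theta=0$.
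\end{proof}

\begin{remark}
On $L^p$, every bounded set of operators is $\ell^p$-bounded, by Fubini's theorem. So for $q=p$ condition \eqref{eq:angles} reduces to $\om_A+\om_B<\pi$. By Theorem~\ref{thm:angles}, this is the only $q$ for which the ordinary angles suffice in $X_{\theta,\ell^q}(A)$.
\end{remark}

\begin{remark}
The dependence of our spaces on $\si$ cannot be avoided by using $X_{\theta,\ell^q}(A)$ in Theorem~\ref{thm:main}. Take $0<\si<\al<\pi$, $A=T_\al$ and $B=T_{\al-\pi}$. Then $(\Sigma)$ and $(\mathrm D_{q,\si})$ hold, so the sum is closed in $X^\si_{\theta,\ell^q}(A)$. It is not closed in $X_{\theta,\ell^q}(A)$.
\end{remark}

\appendix

\section{Comparison with the spaces of Kunstmann and Ullmann}\label{app}

Let $X$ be a Banach function space with the Fatou property and absolutely continuous norm. Let $A$ be $\cR_q$-sectorial with dense domain and range, $1\le q\le\infty$, and let $\theta>0$. Call $\phi\neq0$ \emph{admissible} if $\phi$ and $z^{-\theta}\phi$ belong to $H_0^\infty(\Sigma_\nu)$ for some $\nu>\om_A^{\ell^q}$. Put
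\[
 Q_\phi(x)=\Big\|\Big(\int_0^\infty|t^{-\theta}\phi(tA)x|^q\,\frac{dt}t\Big)^{1/q}\Big\|_X,\qquad x\in X,
\]
with the usual change for $q=\infty$. By \cite[Section~3.2]{KU}, any two admissible functions give equivalent expressions $Q_\phi$. The space $X_{\theta,\ell^q}(A)$ consists of those $x$ for which $Q_\phi(x)<\infty$, and it is normed by $\|x\|+Q_\phi(x)$. If $0\in\rho(A)$, the term $\|x\|$ may be omitted, as is done in \cite{HK}.

\begin{prop}\label{prop:KU}
In this situation let $\om_A^{\ell^q}<\si<\pi$. Then $[x]_\theta\simeq Q_\phi(x)$ for all $x\in X$. In particular $X^\si_{\theta,\ell^q}(A)=X_{\theta,\ell^q}(A)$, with equivalent norms.
\end{prop}

\begin{proof}
For admissible $\phi$ let $h(t)=t^{-\theta}\phi(tA)x$ and
\[
 P_\phi(x)=\sup_{1\le s\le2}\|(h(2^js))_{j\in\Z}\|_{X(\ell^q)} .
\]
We have $th'(t)=t^{-\theta}\phi^\sharp(tA)x$, where $\phi^\sharp=z\phi'-\theta\phi$ is again admissible. The function $h$ has a version with analytic paths, see \cite[Section~2.2]{KU}. For $t,t'\in[2^j,2^{j+1}]$ we therefore have the pointwise bound
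\[
 |h(t)|\le|h(t')|+\int_1^2|2^js\,h'(2^js)|\,\frac{ds}s .
\]
Taking $t'=2^j$ and using Minkowski's inequality and the Fatou property gives the first of the estimates
\begin{equation}\label{eq:PQ}
 Q_\phi\lesssim P_\phi+P_{\phi^\sharp},\qquad P_\phi\lesssim Q_\phi+Q_{\phi^\sharp}.
\end{equation}
The second follows by averaging over $t'$ and using H\"older's inequality.

The functions $\ka_\pm=\ka(e^{\pm i\si},\cdot)$ are admissible, and $[x]_\theta=\max_\pm P_{\ka_\pm}(x)$. Hence \eqref{eq:PQ} and the equivalence quoted above give $[x]_\theta\lesssim Q_\phi(x)$.

For the converse we may take $\phi(z)=e^{-(\log z)^2}$. Apply Lemma~\ref{lem:repr} to the operator $\mathbf A_n$, the vector $(2^{j\theta}x)_{|j|\le n}$ and the functions $s^{-\theta}\phi(s\,\cdot)$ and $s^{-\theta}\phi^\sharp(s\,\cdot)$. By \eqref{eq:ampl} this gives $P_\phi(x)+P_{\phi^\sharp}(x)\lesssim[x]_\theta$. Now \eqref{eq:PQ} yields $Q_\phi(x)\lesssim[x]_\theta$.
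\end{proof}

\end{document}
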